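\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\date{}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}
\renewcommand{\labelenumi}{{\rm\arabic{enumi})}}
\newenvironment{pf}{\par\noindent{\bf proof.}\ }{\quad(q.e.d.)\par\vspace{2mm}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\pKer}{\underline{Ker}}
\DeclareMathOperator{\pCok}{\underline{Cok}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Ob}{Ob}
\newcommand{\stcong}{\stackrel{st}{\cong}}
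\newcommand{\HH}{{\rm H}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cO}{\mathcal O}
\newcommand{\tO}{\widetilde{\mathcal O}}

\begin{document}
\begin{center}
{\large\bf Representation by monomorphisms beyond generically Gorenstein rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

{\small Over a commutative ring whose total ring of fractions is Gorenstein, Kato showed that a map is projective-stably equivalent to a monomorphism exactly when its kernel is torsionless, and exactly when its pseudo-kernel is the first syzygy of its pseudo-cokernel. Over any two-sided Noetherian ring, we classify the obstructions that occur with a prescribed kernel; they all vanish precisely when the injective hull of the kernel is flat. We deduce the exact range of the second criterion. For a commutative ring it is valid if and only if each connected component of the spectrum has at least one Gorenstein point. The natural noncommutative form of this statement is true for semilocal rings and false in general.}

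\vspace{5mm}

2020 Mathematics Subject Classification: 13D02, 13H10, 16D90, 16E05

\section{Introduction}

Let $R$ be a two-sided Noetherian ring and $\md R$ the category of finitely generated right $R$-modules. A morphism $f$ in $\md R$ is \emph{represented by monomorphisms}, or \emph{rbm}, when it becomes isomorphic to an injective homomorphism in the stable category $\underline{\md}\,R$. The notion goes back to Auslander and Bridger \cite{ABr}. Kato \cite{Okayama,Kato} attached to $f$ a pseudo-kernel $\pKer f$, a pseudo-cokernel $\pCok f$, and a module whose vanishing means that $f$ is rbm. We call the last one the obstruction $\Ob(f)$; it is a submodule of $\Ker f$. The main theorem of \cite{Kato} (Theorem 4.10) assumes that $R$ is commutative and that its total ring of fractions $Q(R)$ is Gorenstein. It then gives two criteria:
\begin{itemize}
\item[(K)] a morphism $f$ is rbm if and only if $\Ker f$ is torsionless;
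\item[(S)] a morphism $f$ is rbm if and only if $\pKer f$ and $\Omega^1_R(\pCok f)$ are stably isomorphic.
\end{itemize}
For (K) the assumption on $Q(R)$ is necessary \cite[Corollary 4.11]{Kato}. Otake \cite{Otake} extended the theory to two-sided Noetherian rings and to a sequence of conditions $({\rm T}_n)$, the first of which is rbm. He proved that $f$ satisfies $({\rm T}_n)$ if $\pKer f$ is $n$-torsionfree and $\Ker\Ext^1_R(f,R)$ has grade at least $n$. Thus the assumption on the ring is exchanged for one on the map. Our aim is to find what the modules $\Ker f$, $\pKer f$ and $\pCok f$ tell us when neither assumption is made.

We first treat the kernel. Let $E(K)$ be the injective hull of $K\in\md R$, let $I^0$ be that of the left module $R$, and let $\tau(K)$ be the kernel of the natural map $K\to E(K)\otimes_RI^0$.
\begin{quote}
Theorem \ref{realize} and Corollary \ref{flat}: The obstructions of the morphisms with kernel $K$ are exactly the submodules $H\subset\tau(K)$ such that $K/H$ is torsionless. In particular, all morphisms with kernel $K$ are rbm if and only if $E(K)$ is flat.
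\end{quote}
For a commutative ring we compute $\tau(K)$ by trace ideals (Proposition \ref{trace}), and Kato's (K) is a special case. Theorem \ref{higher} extends the second assertion to $({\rm T}_n)$ for every $n$.

Next we turn to (S). In contrast with (K), it holds far beyond Kato's assumption, which asks that $R_\fp$ be Gorenstein for \emph{every} associated prime $\fp$. If $R$ is local, \emph{one} such prime is enough, and one is needed.
\begin{quote}
Theorem \ref{main}: A commutative Noetherian ring $R$ satisfies (S) if and only if each connected component of $\Spec R$ contains a prime $\fp$ such that $R_\fp$ is Gorenstein. Over any other commutative Noetherian ring, no condition on the stable classes of $\pKer f$ and $\pCok f$ characterizes rbm morphisms.
\end{quote}

Finally we ask how much of this needs commutativity. Theorem \ref{general} gives a necessary and sufficient condition for (S) over every two-sided Noetherian ring, in terms of surjections between stably isomorphic modules. One would prefer the condition of Theorem \ref{main}, which can be put as follows: each nonzero finitely generated projective module has a nonzero map to a flat injective module. This is always necessary for (S), and it is sufficient for semilocal rings (Proposition \ref{bounds}). In Section 5 we construct a module-finite algebra for which it is not sufficient.

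\section{Preliminaries}

All rings $R$ are two-sided Noetherian. A module is an object of $\md R$, except for injective and flat modules and where we say otherwise. We write $\proj R$ for the finitely generated projective modules and $(-)^*$ for the $R$-dual. Stable isomorphism is denoted by $M\stcong N$; it means that $M\oplus P\cong N\oplus P'$ for some $P,P'\in\proj R$. We shall often use that a surjective endomorphism of a Noetherian module is injective.

Put $t(A)=\Ker(A\to A^{**})$. Generators of $A^*$ give a map $\lambda:A\to P$ with $P\in\proj R$ and $\lambda^*$ surjective, and then $\Ker\lambda=t(A)$. So $A$ is torsionless, that is $t(A)=0$, if and only if it embeds in an object of $\proj R$. For $f:A\to B$, choose also a surjection $\rho:P'\to B$ with $P'\in\proj R$, and set
\[
\pKer f=\Ker(f\ \rho),\qquad \pCok f=\Cok\tbinom f\lambda,\qquad \Ob(f)=\Ker f\cap t(A).
\]
Up to stable isomorphism, the first two depend only on the projective-stable equivalence class of $f$, that is, on its isomorphism class as a morphism of $\underline{\md}\,R$; see \cite[Remark 2.4]{Otake}. The third is the module $\HH^{-1}(C(f)^\bullet)$ of \cite{Kato}. The next lemma is contained in \cite[Theorem 3.9]{Kato} and \cite[Theorem 3.3, Lemma 3.4]{Otake}.

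\begin{Lem}\label{basic}
Let $f:A\to B$ be a morphism.
\begin{enumerate}
\item $f$ is rbm if and only if $\Ob(f)=0$.
\item If $f$ is surjective with kernel $K$, then $\pKer f\stcong K$ and $\Omega^1_R(\pCok f)\stcong K/\Ob(f)$.
\item If $f$ is rbm, then $\pKer f\stcong\Omega^1_R(\pCok f)$.
\end{enumerate}
\end{Lem}

\begin{pf}
1) The additive functor $t$ kills projective modules, so $\Ob(f)=\Ker t(f)$ is invariant under projective-stable equivalence. It vanishes for a monomorphism. Conversely, $\binom f\lambda$ is equivalent to $f$ and has kernel $\Ob(f)$.

2) We have $\Ker(f\ \rho)\cong K\oplus P'$, $\Cok\binom f\lambda\cong P/\lambda(K)$ and $\lambda(K)\cong K/\Ob(f)$.

3) Apply 1) and 2) to $(f\ \rho)$.
\end{pf}

Let $0\to R\to I^0\to I^1\to\cdots$ be the minimal injective resolution of the left module $R$, and put $\Sigma^i=\Ker(I^i\to I^{i+1})$. For $A\in\md R$ and an injective left module $I$, the natural map
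\begin{equation}\label{eval}
A\otimes_RI\longrightarrow\Hom_{R^{\rm op}}(A^*,I)
\end{equation}
is bijective, since both sides are right exact in $A$ and agree on $R$. For an arbitrary right module $M$, put $s(M)=\Ker(M\to M\otimes_RI^0)$. This subfunctor of the identity is the injective torsion of Martsinkovsky and Russell. The following facts come from \cite[Section 2]{MR}, where the argument for 2) is attributed to H.~Sato.

\begin{Lem}\label{s}
\begin{enumerate}
\item $s(M)$ is the directed union of the $t(A)$, where $A$ runs over the finitely generated submodules of $M$.
\item An injective module $E$ is flat if and only if $s(E)=0$.
\end{enumerate}
\end{Lem}

\begin{pf}
1) The functor $s$ commutes with direct limits, and equals $t$ on $\md R$ by (\ref{eval}).

2) Flatness clearly gives $s(E)=0$. If $s(E)=0$, each finitely generated $A\subset E$ embeds in some $P\in\proj R$, and the inclusion $A\to E$ extends to $P$. So each map from a finitely presented module to $E$ factors through an object of $\proj R$. By Lazard's criterion $E$ is flat.
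\end{pf}

\section{Representation by monomorphisms and injective hulls of kernels}

\begin{Def}
For $K\in\md R$, we put $\tau(K)=K\cap s(E(K))$.
\end{Def}

\begin{Lem}\label{tau}
\begin{enumerate}
\item $\tau$ is a subfunctor of the identity containing $t$, and $\tau(K)=K\cap\tau(A)$ whenever $K\subset A$.
\item There is $A\in\md R$ containing $K$ such that $\tau(K)=K\cap t(A)$. In particular $K/\tau(K)$ is torsionless.
\item $\tau(K)=0$ if and only if $E(K)$ is flat.
\item $\Hom_R(\tau(K),E)=0$ for every flat injective module $E$.
\end{enumerate}
\end{Lem}

\begin{pf}
1) Maps extend to injective hulls, $t(K)=s(K)$, and $E(K)$ is a direct summand of $E(A)$.

2) By Lemma \ref{s}, the Noetherian module $\tau(K)$ is the directed union of the $K\cap t(A)$ with $A$ finitely generated and $K\subset A\subset E(K)$. So it equals one of them, and then $K/\tau(K)$ embeds in the torsionless module $A/t(A)$.

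3) Since $K$ is essential in $E(K)$, this is Lemma \ref{s} 2).

4) A map $\tau(K)\to E$ extends to $E(K)$, and the extension sends $s(E(K))$ into $s(E)=0$.
\end{pf}

\begin{Th}\label{realize}
For $K\in\md R$ and a submodule $H\subset K$, the following are equivalent.
\begin{enumerate}
\item Some morphism $f$ has $\Ker f=K$ and $\Ob(f)=H$.
\item Some epimorphism $f$ has $\Ker f=K$ and $\Ob(f)=H$.
\item $H\subset\tau(K)$ and $K/H$ is torsionless.
\end{enumerate}
\end{Th}

\begin{pf}
2) $\Rightarrow$ 1) is trivial.

1) $\Rightarrow$ 3). If $A$ is the source of $f$, then $H=K\cap t(A)\subset K\cap\tau(A)=\tau(K)$, and $K/H$ embeds in $A/t(A)$.

3) $\Rightarrow$ 2). Take $A$ as in Lemma \ref{tau} 2), and a map $g:K\to P$ with kernel $H$ and $P\in\proj R$. Embed $K$ in $A\oplus P$ by $x\mapsto(x,g(x))$, and let $f$ be the projection onto the cokernel. As $t(A\oplus P)=t(A)\oplus0$, we get $\Ob(f)=\tau(K)\cap\Ker g=H$.
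\end{pf}

Thus the smallest obstruction with kernel $K$ is $t(K)$ and the largest is $\tau(K)$. Together with Lemma \ref{tau} 3), this gives the following.

\begin{Cor}\label{flat}
Some morphism with kernel $K$ is rbm if and only if $K$ is torsionless. Every morphism with kernel $K$ is rbm if and only if $E(K)$ is flat. Both statements remain true for epimorphisms.
\end{Cor}

In particular $R$ satisfies (K) if and only if $E(R)$ is flat. Such rings are familiar from Lambek torsion theory \cite{Hoshino}; see \cite{CE} for the commutative case.

For commutative $R$ and $\fp\in\Spec R$, let $\ft_\fp\subset R_\fp$ be the sum of the images of all maps $E(R/\fp)\to R_\fp$. If $\fp$ is minimal, this is the trace of the canonical module of $R_\fp$, whose role as an annihilator of Ext modules was found by Dao, Kobayashi and Takahashi \cite{DKT}.

\begin{Prop}\label{trace}
If $R$ is commutative, then
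\[
\tau(K)=\{x\in K\mid \ft_\fp x=0\text{ in }K_\fp\text{ for all }\fp\in\Ass R\}.
\]
Moreover $E(K)$ is flat, that is, every morphism with kernel $K$ is rbm, if and only if $R_\fp$ is Artinian Gorenstein for all $\fp\in\Ass K$.
\end{Prop}

\begin{pf}
Fix a prime $\fp$, put $E=E(R/\fp)$, and identify $\Hom_R(E,E)$ with the completion $\widehat{R_\fp}$. We claim that $s(E)=(0:_E\ft_\fp)$. The module $E$ cogenerates all $R_\fp$-modules, and the maps $E\otimes_RI^0\to E$ are $x\otimes y\mapsto g(y)x$ with $g\in\Hom_R(I^0,\widehat{R_\fp})$. Hence $s(E)$ consists of the elements killed by all $g(1)$.

Now $I^0$ is a direct sum of modules $E(R/\fq)$. If $\fq\ne\fp$, any map $E(R/\fq)\to\widehat{R_\fp}$ is zero. Indeed, an element of $\fp\setminus\fq$ acts bijectively on the source, which forces the image into $\bigcap_j\fp^j\widehat{R_\fp}=0$; and an element of $\fq\setminus\fp$ is locally nilpotent on the source and invertible on the target. If $\fq=\fp$, the image lies in the $\fp$-power torsion of $\widehat{R_\fp}$, which is that of $R_\fp$. Thus $g(1)\in\ft_\fp$. Conversely, given $h:E\to R_\fp$ and $x\in E$, extend $1\mapsto x$ to a map $I^0\to E$ and compose with $h$. This gives $g$ with $g(1)=h(x)$, and the claim follows.

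Since $E(K)$ is a finite direct sum of modules $E(R/\fp)$, an element $x\in K$ lies in $\tau(K)$ if and only if $h(x)\in s(E(R/\fp))$ for all $\fp$ and all $h:K\to E(R/\fp)$. By the claim, this says $\ft_\fp x=0$ in $K_\fp$ for all $\fp$. As $\ft_\fp$ is $\fp$-power torsion, it is zero unless $\fp\in\Ass R$.

The claim also shows that $E(R/\fp)$ is flat if and only if $\ft_\fp=R_\fp$. This means that $R_\fp$ is a direct summand of $E(R/\fp)$, that is, $R_\fp$ is Artinian Gorenstein. The primes occurring in $E(K)$ are those of $\Ass K$.
\end{pf}

A torsionless module $K$ has $\Ass K\subset\Ass R$, so we recover (K) when $Q(R)$ is Gorenstein.

\begin{Ex}\label{katoring}\rm
Let $k$ be a field and $R=k[[X,Y,Z]]/(XY,X^2)$, the ring for which \cite[Example 4.12]{Kato} shows the failure of (K). Since $R_{(X)}$ is a field, each $f$ with $\Ass\Ker f\subset\{(X)\}$ is rbm. Such a map need not satisfy Otake's grade condition: $f:R\to R/(Y)$ has $\Ker f\cong R/(X)$, while $\Ker\Ext^1_R(f,R)\cong R/(X,Y)$ has grade zero.
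\end{Ex}

Following \cite{Otake}, a morphism $f$ satisfies $({\rm T}_n)$ if $\Ext^i_{R^{\rm op}}(\Tr f,R)$ is bijective for $1\le i<n$ and injective for $i=n$. Equivalently, $f$ is rbm and $\pCok f$ is $(n-1)$-torsionfree \cite[Theorem 3.9]{Otake}.

\begin{Th}\label{higher}
For $n\ge1$ and $K\in\md R$, the following are equivalent.
\begin{enumerate}
\item Every epimorphism with kernel $K$ satisfies $({\rm T}_n)$.
\item $K\otimes_R\Sigma^i\to E(K)\otimes_RI^i$ is injective for $0\le i<n$.
\item $E(K)$ is flat and $\Tor^R_1(E(K)/K,\Sigma^i)=0$ for $1\le i<n$.
\end{enumerate}
\end{Th}

\begin{pf}
2) $\Leftrightarrow$ 3). For $i=0$ the kernel of the map in 2) is $\tau(K)$. If $E(K)$ is flat, the kernel is $\Tor^R_1(E(K)/K,\Sigma^i)$ for every $i$.

1) $\Leftrightarrow$ 2). The case $n=1$ is Corollary \ref{flat}. Let $n\ge2$. By induction we may assume that both conditions hold for $n-1$.

Put $I^{-1}=R$, and for $M\in\md R$ let $J_M^\bullet$ be the complex with terms $M\otimes_RI^i$ $(i\ge-1)$. By (\ref{eval}), its cohomology modules are the kernel and the cokernel of $M\to M^{**}$ in degrees $-1$ and $0$, and $\Ext^i(M^*,R)$ in degree $i>0$. By \cite[Proposition 2.6]{ABr} we therefore have natural isomorphisms $\HH^i(J_M^\bullet)\cong\Ext^{i+2}(\Tr M,R)$ for $i\ge-1$. An embedding $K\subset A$ in $\md R$ gives exact sequences
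\[
0\to W^\bullet\to J_K^\bullet\to Z^\bullet\to0,\qquad 0\to Z^\bullet\to J_A^\bullet\to J_{A/K}^\bullet\to0.
\]
Here $W^{-1}=0$ and $W^i=\Hom(U,I^i)$ for $i\ge0$, where $U=\Cok(A^*\to K^*)$. The map $A\to A/K$ satisfies $({\rm T}_n)$ if and only if $\HH^i(Z^\bullet)=0$ for $i\le n-2$. So 1) says that $\HH^{n-2}(Z^\bullet)=0$ for all $A$.

The inclusion $K\to E(K)$ factors through every $A$, and $E(K)$ is a directed union of such modules. So 2) says that $K\otimes\Sigma^{n-1}\to A\otimes I^{n-1}$ is injective for all $A$, in other words that
\begin{equation}\label{three}
K\otimes_RI^{n-3}\to K\otimes_RI^{n-2}\to A\otimes_RI^{n-1}
\end{equation}
is exact for all $A$. Exactness of (\ref{three}) implies $\HH^{n-2}(Z^\bullet)=0$, and the converse holds if $W^{n-2}=0$. It remains to deduce $\Hom(U,I^{n-2})=0$ from 1).

Assume 1). Then $\Ext^i(U,R)=\HH^i(W^\bullet)\to\HH^i(J_K^\bullet)$ is injective for $0\le i\le n-1$. Its target vanishes for $i\le n-2$, by 1) applied to $K\to0$. Hence $\Ext^i(U,R)=0$ for $i\le n-2$. Let $U'\subset U$ be a submodule, generated by the classes of $g_1,\dots,g_r\in K^*$. If we embed $K$ in $A\oplus R^r$ by the inclusion and the $g_j$, then $U$ is replaced by $U/U'$. Hence the composite
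\[
\Ext^i(U/U',R)\to\Ext^i(U,R)\to\HH^i(J_K^\bullet)
\]
is injective for $i\le n-1$, and so is its first map. The long exact sequence gives $\Ext^i(U',R)=0$ for all $U'$ and all $i\le n-2$.

We conclude by induction on $i\le n-2$ that $\Hom(U',I^i)=0$ for all $U'$. Indeed, if $i=0$ or if this is known for $i-1$, then $\Hom(U',\Sigma^i)=\Ext^i(U',R)=0$ for all $U'$. Since $\Sigma^i$ is essential in $I^i$, a nonzero map $U'\to I^i$ would restrict to a nonzero map from a submodule of $U'$ to $\Sigma^i$.
\end{pf}

\section{Representation by monomorphisms and syzygies of pseudo-cokernels}

By Lemma \ref{basic}, (S) fails exactly when some epimorphism has kernel $K$ and obstruction $H\ne0$ with $K/H\stcong K$. So we study the quotients of a module that are stably isomorphic to it.

\begin{Def}
A module $M$ is called \emph{negligible} if $\Hom_R(M,E)=0$ for every flat injective right module $E$. We denote by $\fa$ the two-sided ideal of the elements of $R$ that annihilate all such $E$.
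\end{Def}

Negligible modules are closed under submodules, quotients and extensions. They include $\tau(M)$ and $t(M)$ by Lemma \ref{tau}. Let $\nu(M)$ be the largest negligible submodule of $M$. The maps from a right ideal to an injective module $E$ are the maps $r\mapsto xr$ with $x\in E$. Hence $\nu(R)=\fa$. It follows that $M\fa\subset\nu(M)$, with equality if $M$ is projective.

\begin{Lem}\label{hopf}
Suppose $H\subset M$ and $M/H\stcong M$.
\begin{enumerate}
\item If $H\subset t(M)$, then $H=0$.
\item $H$ is negligible if and only if $H\subset M\fa$.
\item There is a smallest two-sided ideal $\fb$ with $H\subset M\fb$, and it is idempotent.
\end{enumerate}
\end{Lem}

\begin{pf}
Put $N=M/H$. Let $u\subset v$ be subfunctors of the identity of $\md R$ such that
\[
u(R)=v(R),\qquad H\subset v(M),\qquad v(N)=v(M)/H.
\]
We claim that $H\subset u(M)$. The additive functor $v/u$ kills projective modules, so $(v/u)(M)\cong(v/u)(N)$. The natural map $(v/u)(M)\to(v/u)(N)$ is surjective, hence injective. It kills the image of $H$, which proves the claim.

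Taking $u=0$ and $v=t$ gives 1); note that $N^*=M^*$ when $H\subset t(M)$. Taking $u(X)=X\fa$ and $v=\nu$ gives the ``only if'' part of 2), and the ``if'' part was seen above.

For 3), let $\{\fb_j\}$ be the set of all two-sided ideals with $H\subset M\fb_j$, and put $\fb=\bigcap_j\fb_j$. Taking $u(X)=X\fb$ and $v(X)=\bigcap_jX\fb_j$, we get $H\subset M\fb$. It remains to show $H\subset M\fb^2$. Write $M\oplus P\cong N\oplus P'$ with $P,P'\in\proj R$, and put $G(X)=X\fb/X\fb^2$. Since $M/M\fb\cong N/N\fb$, the finitely generated module $L=M\otimes_R\fb/\fb^2$ is isomorphic to $N\otimes_R\fb/\fb^2$. Applying $-\otimes_R\fb/\fb^2$ and $G$ to $M\oplus P\cong N\oplus P'$, we obtain
\[
L\oplus G(P)\cong L\oplus G(P'),\qquad G(M)\oplus G(P)\cong G(N)\oplus G(P').
\]
Therefore $G(M)\oplus L\oplus G(P)\cong G(N)\oplus L\oplus G(P)$. So the natural surjection $G(M)\to G(N)$ is injective, that is, $H\subset M\fb^2$.
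\end{pf}

\begin{Th}\label{general}
The following are equivalent for a two-sided Noetherian ring $R$.
\begin{enumerate}
\item $R$ satisfies {\rm (S)}.
\item If $g$ is rbm, $\pKer f\stcong\pKer g$ and $\pCok f\stcong\pCok g$, then $f$ is rbm.
\item If $M\in\md R$, $H\subset M\fa$ and $M/H\stcong M$, then $H=0$.
\end{enumerate}
\end{Th}

\begin{pf}
1) $\Rightarrow$ 2) is clear.

2) $\Rightarrow$ 1). One half of (S) is Lemma \ref{basic} 3). For the other, compare $f$ with the monomorphism $g:0\to\pCok f$, which has pseudo-kernel $\Omega^1_R(\pCok f)$ and pseudo-cokernel $\pCok f$.

3) $\Rightarrow$ 1). Suppose $\pKer f\stcong\Omega^1_R(\pCok f)$. We may assume that $f$ is surjective, with kernel $K$. Then $K/\Ob(f)\stcong K$ by Lemma \ref{basic}, and $\Ob(f)\subset\tau(K)$ is negligible. Lemma \ref{hopf} 2) gives $\Ob(f)\subset K\fa$, so $\Ob(f)=0$.

1) $\Rightarrow$ 3). Suppose $0\ne H\subset M\fa$ and $N=M/H\stcong M$. Put $K=M/t(M)$, and let $L$ be the kernel of the surjection $K\to N/t(N)$. The functor $X\mapsto X/t(X)$ is additive and fixes projective modules, so $K$ and $K/L$ are stably isomorphic torsionless modules. The module $L$ is negligible because $H$ and $t(N)$ are. It is nonzero because $H\not\subset t(M)$ by Lemma \ref{hopf} 1).

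Define submodules of $L$ by $L_0=0$ and
\[
L_{j+1}/L_j=\tau(L/L_j)=(L/L_j)\cap\tau(K/L_j).
\]
The injective hull of a nonzero negligible module is not flat. So $L_{j+1}\ne L_j$ as long as $L_j\ne L$, by Lemma \ref{tau} 3). Hence $L_r=L$ for some $r\ge1$. Each $K/L_{j+1}$ is torsionless, since it embeds in the direct sum of $K/L$ and $(K/L_j)/\tau(K/L_j)$. Now we add up the steps, as one does to degenerate a filtered module to its associated graded module:
\[
\widetilde K=\bigoplus_{j=0}^{r-1}K/L_j,\qquad \widetilde H=\bigoplus_{j=0}^{r-1}L_{j+1}/L_j .
\]
Then $0\ne\widetilde H\subset\tau(\widetilde K)$. The quotient $\widetilde K/\widetilde H=\bigoplus_{j=1}^rK/L_j$ is torsionless, and it is stably isomorphic to $\widetilde K$ because $K/L_r\stcong K/L_0$. Theorem \ref{realize} yields an epimorphism $f$ with kernel $\widetilde K$ and obstruction $\widetilde H$. By Lemma \ref{basic}, $f$ is not rbm although $\pKer f\stcong\Omega^1_R(\pCok f)$.
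\end{pf}

We compare (S) with two conditions that are easier to check.
\begin{itemize}
\item[(I)] $\fa$ contains no nonzero idempotent two-sided ideal.
\item[(P)] Every nonzero $P\in\proj R$ has a nonzero map to a flat injective module; equivalently, $P\ne P\fa$.
\end{itemize}

\begin{Prop}\label{bounds}
The implications {\rm (I)} $\Rightarrow$ {\rm (S)} $\Rightarrow$ {\rm (P)} always hold. If $R$ is commutative or semilocal, then {\rm (S)} and {\rm (P)} are equivalent.
\end{Prop}

\begin{pf}
We use condition 3) of Theorem \ref{general}. It follows from (I) by Lemma \ref{hopf} 3). It implies (P), since for $P=P\fa$ we can take $H=M=P$. If $R$ is commutative, an idempotent ideal is generated by an idempotent and is thus projective; so (P) implies (I).

Let $R$ be semilocal with Jacobson radical $J$, and assume (P). Suppose $H\subset M\fa$, $N=M/H$ and $M\oplus P\cong N\oplus P'$ with $P,P'\in\proj R$. The semisimple module $N/NJ$ is a quotient of $M/MJ$. Counting composition factors, we see that $P/PJ$ is a quotient of $P'/P'J$. By Nakayama's lemma $P$ is a quotient of $P'$, so $P'\cong P\oplus Q$ and
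\[
M\oplus P\cong N\oplus P\oplus Q .
\]
Reduce modulo $\fa$. Since $M/M\fa\cong N/N\fa$, we get $Q/Q\fa=0$, hence $Q=0$. Thus the natural surjection $M\oplus P\to N\oplus P$ is injective, and $H=0$.
\end{pf}

For instance, an Artin algebra satisfies (S) if and only if every simple module is a composition factor of a projective-injective module. In the commutative case we reach the following.

\begin{Th}\label{main}
The following are equivalent for a commutative Noetherian ring $R$.
\begin{enumerate}
\item A morphism $f$ is rbm if and only if $\pKer f\stcong\Omega^1_R(\pCok f)$.
\item Whether $f$ is rbm depends only on the stable isomorphism classes of $\pKer f$ and $\pCok f$.
\item Each connected component of $\Spec R$ contains a prime $\fp$ such that $R_\fp$ is Gorenstein.
\end{enumerate}
\end{Th}

\begin{pf}
By Theorem \ref{general} and Proposition \ref{bounds}, it suffices to show that 3) is equivalent to (P). In 3) we may require $\fp$ to be minimal, because the Gorenstein property localizes. By Proposition \ref{trace}, the flat injective modules are the direct sums of the modules $E(R/\fp)$ for such minimal primes. Now $\Hom_R(P,E(R/\fp))\ne0$ if and only if $P_\fp\ne0$, and the supports of the modules $P\in\proj R$ are exactly the unions of connected components.
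\end{pf}

\begin{Ex}\rm
The ring of Example \ref{katoring} satisfies (S), although it does not satisfy (K). On the other hand, let $R=k[X,Y]/(X,Y)^2$, with maximal ideal $\fm$. Put $K=R\oplus k$ and $H=\fm\oplus k$. Then $H\subset\tau(K)$ since $\ft_\fm\subset\fm$, and $K/H\cong k$ is torsionless and stably isomorphic to $K$. The epimorphism given by Theorem \ref{realize} violates (S).
\end{Ex}

\section{Representation by monomorphisms over noncommutative rings}

We show that neither implication in Proposition \ref{bounds} can be reversed in general. Let $k$ be a field of characteristic zero and $S=k[y,z]/(y,z)^2$. The next lemma allows us to prescribe the ideal $\fa$.

\begin{Lem}\label{glue}
Let $\Lambda$ be a two-sided Noetherian $k$-algebra, and $\varepsilon:\Lambda\to k$ an algebra map whose kernel contains a central non-zero-divisor $c$. Extend $\varepsilon$ to $\Gamma=\Lambda\otimes_kS$ by $y,z\mapsto0$, and put
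\[
R_\Lambda=\{(g,h)\in\Gamma\times k[x]\mid\varepsilon(g)=h(0)\}.
\]
Then $R_\Lambda$ is two-sided Noetherian, and its ideal $\fa$ is the kernel $\fn$ of $R_\Lambda\to k[x]$.
\end{Lem}

\begin{pf}
The ring $R=R_\Lambda$ maps onto both of the Noetherian rings $\Gamma$ and $k[x]$ and embeds in their product, so it is Noetherian. The field $k(x)$ is a central localization of $R$, hence a flat injective $R$-module. This gives $\fa\subset\fn$.

Let $E$ be flat and injective, and write $c$ for $(c,0)\in R$. The module $E[1/c]$ is a direct limit of copies of $E$. So it is flat and injective over $R$, and hence over $R[1/c]=\Lambda[1/c]\otimes_kS$. This ring is free over $S$, so $E[1/c]$ is flat and injective over $S$. Flat $S$-modules are free and $S$ is not self-injective, whence $E[1/c]=0$. But $c$ acts injectively on $\fn$, and so on $E\otimes_R\fn\cong E\fn$. Therefore $E\fn=0$.
\end{pf}

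\begin{Lem}\label{order}
There is a pair $(\Lambda,\varepsilon)$ as in Lemma \ref{glue}, with $\Lambda$ finite over a central polynomial ring in two variables, which has the following properties.
\begin{enumerate}
\item $Q\otimes_\Lambda k\ne0$ for every nonzero $Q\in\proj\Lambda$.
\item There is a non-injective surjection $\varphi:Y\to X$ in $\md\Lambda$ such that $Y\stcong X$ and $\varphi\otimes_\Lambda k$ is bijective.
\end{enumerate}
\end{Lem}

\begin{pf}
Put
\[
\tO=k[u,v],\qquad \cO=k[u,uv,v^2]=k[v^2]\oplus u\tO,\qquad \pi=u-v^2+1.
\]
A bar denotes reduction to $\tO/\pi\tO=k[v]$. We have $\pi\tO\cap\cO=\pi\cO$, and $D=\cO/\pi\cO$ is the nodal ring $\{q\in k[v]\mid q(1)=q(-1)\}$. The units--Pic sequences \cite[Theorem I.3.10]{Weibel} for the conductors $u\tO$ and $(v^2-1)k[v]$ show that $\Pic\cO=0$, and that
\[
k^\times\to\Pic D,\qquad a\mapsto L_a=\{q\in k[v]\mid q(1)=a\,q(-1)\}
\]
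is an isomorphism of groups.

Consider the row $\gamma=(v-3,\ u)$. Its reduction $\bar\gamma$ is unimodular over $k[v]$. Hence
\[
N:=\{d\in D^{2\times1}\mid\bar\gamma d=0\}=L_2\cdot\binom{v^2-1}{3-v}\cong L_2 .
\]
As $v+3$ and $v^2-1$ lie in $L_2$, the comaximal elements $9-v^2$ and $(v^2-1)^2$ of $D$ occur as entries of elements of $N$. So the invertible module $N$ is a direct summand of $D^{2\times1}$. Define
\[
\Lambda=\{m\in{\rm M}_2(\cO)\mid\bar m\text{ acts on }N\text{ as a scalar }\chi(m)\in k[v^2]\}.
\]
This is a subring containing $\pi{\rm M}_2(\cO)$ and the scalars $k[u,v^2]$, over which it is finite. Modulo the maximal ideal $\fm=(u,uv,v^2-1)$ of $\cO$, the summand $N$ becomes the line spanned by $\binom01$. Let $\varepsilon:\Lambda\to k$ be the action on the quotient of $k^{2\times1}$ by this line. We can take $c=u$.

1) Let $Q\in\proj\Lambda$ satisfy $Q\otimes_\Lambda k=0$. The module $V=Q\otimes_\Lambda\cO^{2\times1}$ is projective over $\cO$, and we have an exact sequence
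\[
0\to Q\otimes_\Lambda N\to V/\pi V\to Q\otimes_\Lambda(D^{2\times1}/N)\to0 .
\]
The last term is projective over the domain $D$, and its fibre at $\fm$ is $Q\otimes_\Lambda k$; so it vanishes. The ring $\Lambda$ acts on $N$ through $\chi$, and $Q\otimes_\Lambda k[v^2]$ is free over $k[v^2]$, say of rank $r$. Hence $V/\pi V\cong N^{\oplus r}$, which has determinant $L_{2^r}$. Since $\Pic\cO=0$, we get $2^r=1$ and $r=0$. Thus $V=0$, and $Q\subset Q\otimes_\Lambda{\rm M}_2(\cO)=0$.

2) Consider the right $\Lambda$-modules
\[
P=\{p\in\cO^{1\times2}\mid\bar pN=0\},\qquad X=P\cap u\tO^{1\times2}.
\]
A row over $k[v]$ kills $N$ if and only if it lies in $k[v]\bar\gamma$. Therefore
\begin{equation}\label{X}
X=u\tO\gamma+u\pi\tO^{1\times2}.
\end{equation}
The row $\beta=(u-8,\ (v+3)u)$ lies in $P$, because $\bar\beta=(v+3)\bar\gamma$.

The module $P$ is projective. Indeed, the entries $u-8$ of $\beta$ and $u^2$ of $u\gamma$ are comaximal, so $\beta\delta_1+u\gamma\delta_2=1$ for some $\delta_1,\delta_2\in\cO^{2\times1}$. For $p\in P$, the matrices $\delta_ip$ kill $N$ and so belong to $\Lambda$. Thus $p=\beta(\delta_1p)+u\gamma(\delta_2p)$ exhibits a dual basis.

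Next, $P=\beta\Lambda+X$. To see this, set $u=0$, which embeds $P/X$ in $k[v^2]^{1\times2}$. The second entry of an element of $P$ lies in $\fm$, so the image is contained in $k[v^2]\oplus(v^2-1)k[v^2]$. This module is generated over $k[v^2]$ by the images $(-8,0)$ of $\beta$ and $(0,8(v^2-1))$ of $\beta\left(\begin{smallmatrix}0&\pi\\0&0\end{smallmatrix}\right)$.

Put $Y=\{m\in\Lambda\mid\beta m\in X\}$. It consists of the matrices in $\Lambda$ whose first row lies in $u\tO^{1\times2}$. The exact sequence $0\to Y\to\Lambda\oplus X\to P\to0$ splits, so
\begin{equation}\label{YX}
Y\oplus P\cong X\oplus\Lambda .
\end{equation}
For $m\in Y$, the row $\gamma m$ lies in $u\tO^{1\times2}$ and its reduction kills $N$. So $\varphi(m)=\gamma m$ defines a map $\varphi:Y\to X$.

We check that $\varphi$ is surjective. Since $\tO=(v-3)\tO+\cO$, any $w\in\tO^{1\times2}$ is $(v-3)w_1+w_2$ with $w_1\in\tO^{1\times2}$ and $w_2\in\cO^{1\times2}$. The matrix with rows $\pi uw_1$ and $\pi w_2$ lies in $Y$ and is sent to $u\pi w$. Next choose $\delta\in\tO^{2\times1}$ with $\bar\gamma\bar\delta=1$. For $q\in\tO$, the matrix $uq\delta\gamma$ lies in $Y$, and its image is congruent to $uq\gamma$ modulo $u\pi\tO^{1\times2}$. By (\ref{X}), $\varphi$ is surjective.

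Over $k[u,v^2]$, the module $Y\supset u\pi{\rm M}_2(\tO)$ has rank $8$ and $X$ has rank $4$, so $\varphi$ is not injective. Finally $P\otimes_\Lambda k\ne0$ by 1), so (\ref{YX}) gives $\dim_kY\otimes_\Lambda k\le\dim_kX\otimes_\Lambda k$. Hence the surjection $\varphi\otimes_\Lambda k$ is bijective.
\end{pf}

\begin{Th}
\begin{enumerate}
\item There is a module-finite algebra over a commutative Noetherian ring which satisfies {\rm (P)} but not {\rm (S)}.
\item There is a two-sided Noetherian ring which satisfies {\rm (S)} but not {\rm (I)}.
\end{enumerate}
\end{Th}

\begin{pf}
1) Let $R=R_\Lambda$ with $\Lambda$ as in Lemma \ref{order}. It is finite over the central Noetherian subring $k[u,v^2]\times_kk[x]$. The ring map $\Lambda\to R$, $m\mapsto(m\otimes1,\varepsilon(m))$, has the retraction $R\to\Gamma\to\Lambda$.

Suppose $Q\in\proj R$ and $Q=Q\fa$. Then $Q\otimes_Rk[x]=0$ by Lemma \ref{glue}, so $Q\otimes_Rk=0$. Lemma \ref{order} 1) gives $Q\otimes_R\Lambda=0$, and then $Q\otimes_R\Gamma=0$ since $\Gamma\to\Lambda$ has nilpotent kernel. As $R\subset\Gamma\times k[x]$, we get $Q=0$. This proves (P).

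The map $\varphi\otimes_\Lambda R$ is a surjection from $M=Y\otimes_\Lambda R$ to a stably isomorphic module. It is not bijective, because $-\otimes_R\Lambda$ takes it back to $\varphi$. Modulo $\fa$ it is the bijection $(\varphi\otimes_\Lambda k)\otimes_kk[x]$, so its kernel lies in $M\fa$. By Theorem \ref{general}, (S) fails.

2) Let $\Lambda$ be the enveloping algebra of $\mathfrak g=\mathfrak{sl}_2(k)$, with its augmentation $\varepsilon$ and its Casimir element $c$, and let $R=R_\Lambda$. Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, the nonzero ideal $\mathfrak g\Gamma\times0\subset\fa$ is idempotent. So (I) fails.

Quillen's theorem \cite[\S6, Theorem 7]{Quillen} gives $K_0(\Lambda)=\mathbb Z[\Lambda]$, hence $K_0(\Gamma)=\mathbb Z[\Gamma]$. In Milnor's exact sequence \cite[Theorem 3.3]{Milnor}
\[
K_1(\Gamma)\oplus K_1(k[x])\to K_1(k)\to K_0(R)\to K_0(\Gamma)\oplus K_0(k[x])\to K_0(k)
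\]
the first map is surjective, so $K_0(R)=\mathbb Z[R]$. Thus all objects of $\proj R$ are stably free. If $H\subset M\fa$ and $M/H\stcong M$, we therefore have $M\oplus R^a\cong M/H\oplus R^b$ for some $a$ and $b$. Comparing ranks over $R/\fa=k[x]$ gives $a=b$, and so $H=0$. By Theorem \ref{general}, (S) holds.
\end{pf}

\end{document}
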